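\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\tb{\bar\theta}
\newcommand\wb{\bar w}
\newcommand\Wb{\overline W}
\newcommand\eps{\varepsilon}
\newcommand\cB{\mathcal{B}}
\newcommand\tr{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title{Global Convergence to Linkage Equilibrium\\
  under Multilocus Overdominance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We consider the classical recursion for a diploid, randomly mating
  population under viability selection and recombination.  If
  viabilities are multiplicative across loci and each locus has a
  stable polymorphism, the product of these polymorphisms is an
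  equilibrium.  Its local stability under free recombination has been
  known since the 1970s.  We prove that it attracts every interior
  state exponentially fast, for any numbers of loci and alleles and
  for selection of any strength.  The same holds for the generalized
  nonepistatic regimes of Karlin and Liberman, and for all viabilities
  that are strictly increasing functions of the set of heterozygous
  loci.  The loci may also be linked.  In the absence of interference,
  recombination fractions above $1/3$ between neighbours suffice, and
  fractions above $1/4$ if the loci are diallelic.  The latter
  constant is optimal.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Heterozygote advantage, or \emph{overdominance}, is the simplest way
in which constant selection maintains genetic variation.  At a single
locus, a stable equilibrium with all alleles present attracts every
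population that contains these alleles \cite{Kin}.  With several such
loci, selection can also build up associations between them, known as
\emph{linkage disequilibrium}, while recombination breaks them down.
One expects recombination to prevail if linkage is loose and the loci
act independently on survival.  The population should then approach
the \emph{central equilibrium}, also called the multilocus
Hardy--Weinberg equilibrium, in which the loci are independent and each
is at its own one-locus equilibrium.  We refer to \cite{Bur,Kar,Lyu}
for background.

For multiplicative viabilities at two loci with two alleles each,
Bodmer and Felsenstein \cite{BoFe} found the condition for local
stability of the central equilibrium, and Moran \cite{Mor} proved
global convergence for sufficiently loose linkage.  The local analysis
was extended to arbitrary numbers of loci and alleles by Roux
\cite{Rou}, and to wider classes of viabilities by Karlin and Liberman
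\cite{KaLi1,KaLi2} and Karlin and Avni \cite{KaAv}.  Local stability
does not decide the matter, however.  The central equilibrium can be
stable at the same time as equilibria with linkage disequilibrium
\cite{FrFe,KaFe}, and the simulations of Franklin and Lewontin
\cite{FrLe} show that associations among many loci reinforce each
other.  Global results for many loci exist for additive viabilities,
where the mean fitness is a Lyapunov function \cite{KaLi3,Lyu}, and, by
perturbation, for sufficiently weak selection or epistasis \cite{NHB}.
For multiplicative selection of arbitrary strength, global convergence
beyond Moran's case has, to our knowledge, remained open, even for
unlinked loci.  It is established in this article.

Let $X_1,\dots,X_n$ be finite sets of alleles, each with at least two
elements, and let $X=X_1\times\dots\times X_n$ be the set of gametes.
The population is infinite, generations are discrete, and the state is
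a probability vector $P$ on $X$.  Gametes unite at random, and the
zygote $(x,y)$ has viability $W(x,y)\ge0$.  At meiosis, a set
$I\subset\{1,\dots,n\}$ is drawn from the \emph{recombination
  distribution} $R$, which satisfies $R(I)=R(I^c)$.  The zygote then
produces the gamete $[x,y]_I$ that agrees with $x$ on $I$ and with $y$
elsewhere.  Thus $P_{t+1}=T(P_t)$, where
\begin{equation}
  \label{eq:T}
  \Wb(P)\,T(P)(z)=\sum_{x,y,I\,:\,[x,y]_I=z}R(I)\,W(x,y)\,P(x)\,P(y)
\end{equation}
and $\Wb(P)=\sum_{x,y}W(x,y)P(x)P(y)$ is the mean fitness.
Recombination is \emph{free} if $R$ is uniform, and viabilities are
\emph{multiplicative} if $W(x,y)=\prod_i w_i(x_i,y_i)$.  We compare
strictly positive probability vectors on a finite set in the metric
\[
  d(p,q)=\max_a\,\lvert\log p_a-\log q_a\rvert ,
\]
which controls the relative error of every single frequency.

We address three questions.
\begin{enumerate}
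\item Under free recombination, does the central equilibrium attract
  every interior state, however strong selection is?
\item How much linkage can be allowed?
\item How does the time needed for convergence depend on the number of
  loci?
\end{enumerate}
The answer to the first is yes, for a class of viabilities much larger
than the multiplicative one.  As to the second, we give an explicit
threshold for each locus that does not depend on $n$.  It never exceeds
$1/3$, and it is best possible for a diallelic locus.  As to the third,
$O(\log n)$ generations suffice for unlinked multiplicative loci, under
a uniform positivity condition on the initial state.

The main theorem is stated in Section~\ref{sec:over}.  For its proof,
we follow the allele frequencies at one locus conditionally on all
other loci.  This leads, in Section~\ref{sec:cond}, to a one-locus
problem in which two \emph{different} gamete pools are crossed.
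Lyapunov functions for such crosses are constructed for two alleles in
Section~\ref{sec:two} and for any number of alleles in
Section~\ref{sec:many}, which is the core of the argument.  Convergence
is proved in Section~\ref{sec:conv}.  Section~\ref{sec:tight} shows the
limits of what can be asserted, and Section~\ref{sec:rem} lists what
remains open.

\section{Overdominance and linkage}
\label{sec:over}

We first make the assumptions on selection and recombination precise.

\begin{definition}
  \label{def:matrix}
  A symmetric matrix $w$ with nonnegative entries is
  \emph{overdominant} if there is a strictly positive probability
  vector $\pi$ with $w\pi=(1,\dots,1)^\top$, and if
  $\xi^\top w\,\xi<0$ for all $\xi\ne0$ with $\sum_a\xi_a=0$.
\end{definition}

Up to a constant factor in $w$, which does not affect the dynamics,
this is the classical criterion for $\pi$ to be an asymptotically
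stable equilibrium of the one-locus model \cite{Kin}.  Lethal
homozygotes are allowed.  For $s\in[0,1]$, we write
\[
  w^{s}(a,b)=1-s+s\,w(a,b)
\]
for the same pattern of selection at intensity $s$.  When a locus $i$
is singled out, the \emph{background} $x'$ of a gamete $x$ is the list
of its alleles at the other loci.

\begin{definition}
  \label{def:W}
  The viability $W$ is \emph{overdominant at locus $i$}, with
  overdominant matrix $w_i$, if
  \begin{equation}
    \label{eq:W}
    W(x,y)=U(x',y')\;w_i^{\,s(x',y')}(x_i,y_i)
  \end{equation}
  for some functions $U\ge0$ and $0<s\le1$ of the two backgrounds.  If
  this holds at every locus, and $\pi_i$ is the equilibrium of $w_i$,
  we put $\Pi=\pi_1\otimes\dots\otimes\pi_n$.
\end{definition}

The following regimes are overdominant at every locus.
\begin{itemize}
\item Multiplicative viabilities with overdominant factors.  Here
  $s\equiv1$.
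\item The \emph{generalized nonepistatic} viabilities of
  \cite{KaLi1,KaLi2},
  \begin{equation}
    \label{eq:KL}
    W(x,y)=\sum_{S\subset\{1,\dots,n\}}c_S\prod_{i\in S}w_i(x_i,y_i),
    \qquad c_S\ge0,\qquad \sum_{S\ni i}c_S>0\ \text{ for all } i,
  \end{equation}
  if the $w_i$ are overdominant and have positive entries.  These
  include additive viabilities and mixtures of additive and
  multiplicative effects.
\item The viabilities $W(x,y)=F(\{j:x_j\ne y_j\})$, compare
  \cite{KaAv}, where the set function $F\ge0$ is strictly increasing.
  Here one may take for $w_i$ a multiple of the indicator of
  $a\ne b$, and $\pi_i$ is uniform.  Epistasis may be arbitrarily
  strong.
\end{itemize}

To measure linkage, let $R_i$ be the law of $I\cap\{i,\dots,n\}$ under
$R$.  Let $r_i\in[0,\frac12]$ be the largest number such that
\begin{equation}
  \label{eq:ri}
  \min\bigl\{R_i(J),R_i(J\cup\{i\})\bigr\}\ge
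  r_i\,\bigl(R_i(J)+R_i(J\cup\{i\})\bigr)
  \quad\text{for all } J\subset\{i+1,\dots,n\}.
\end{equation}
In words, each parental origin of locus $i$ has probability at least
$r_i$, given the origins of all later loci.  The symmetry of $R$ gives
$r_n=\frac12$, and free recombination gives $r_i=\frac12$ for all $i$.
If there is \emph{no interference}, the intervals between neighbouring
loci recombine independently, each with probability at most $\frac12$.
Then $r_i$ is simply the recombination fraction between loci $i$ and
$i+1$.

Finally, we attach a threshold to each overdominant matrix $w$.  Let
$\sigma=1-\min w/\max w\in(0,1]$ be its largest selection coefficient.
With two alleles, $w$ is a multiple of
\begin{equation}
  \label{eq:ab}
  \begin{pmatrix}1-\alpha&1\\1&1-\beta\end{pmatrix},
  \qquad 0<\alpha,\beta\le1 .
\end{equation}
We set
\begin{equation}
  \label{eq:rstar}
  r_*(w)=
  \begin{cases}
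    \dfrac{\alpha\beta}{2(\alpha+\beta)}&\text{for two alleles,}\\[3mm]
    \dfrac{\sigma}{4-\sigma}&\text{for three or more alleles.}
  \end{cases}
\end{equation}
The first expression is at most $\frac14$, and the second is at most
$\frac13$.  Our main result is

\begin{theorem}
  \label{thm:main}
  Let $W\not\equiv0$ be overdominant at every locus, and assume
  $r_i>r_*(w_i)$ for $1\le i<n$.  Then, for every $\eps>0$, there are
  $C<\infty$ and $\lambda\in(0,1)$ such that
  \[
    d(P_t,\Pi)\le C\lambda^t\qquad\text{for all } t\ge0
  \]
  whenever $\min_xP_0(x)\ge\eps$.  In particular, $\Pi$ is an
  asymptotically stable fixed point that attracts all interior states.
  If all viabilities are positive, it attracts every state in which
  all alleles are present.

  The assumption on linkage always holds under free recombination.  It
  also holds if all $r_i>\frac13$, or if all loci are diallelic and all
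  $r_i>\frac14$.
\end{theorem}

The proof is given in Section~\ref{sec:conv}, after the preparations of
the next three sections.

\section{Conditional allele frequencies}
\label{sec:cond}

Fix an overdominant matrix $w$ with equilibrium $\pi$, and numbers
$r\in(0,\frac12]$ and $s_0\in(0,1]$.  Let $\Delta$ be the set of
strictly positive probability vectors on the alleles, and put
$\wb(p)=p^\top w\,p$.  We call $\theta\in[r,1-r]$ and $s\in[s_0,1]$
\emph{admissible} and write $\tb=1-\theta$.  For $p,q\in\Delta$, define
$B_{\theta,s}(p,q)\in\Delta$ by
\begin{equation}
  \label{eq:B}
  B_{\theta,s}(p,q)_a=
  \frac{\theta\,p_a\,(w^sq)_a+\tb\,q_a\,(w^sp)_a}{p^\top w^sq}.
\end{equation}
This is the outcome of crossing the pools $p$ and $q$, applying
selection, and transmitting the allele from the first pool with
probability $\theta$.  Note that
$B_{\theta,s}(p,q)=B_{\tb,s}(q,p)$.  For $K\subset\Delta$, let $\cB(K)$
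be the convex hull of all $B_{\theta,s}(p,q)$ with $p,q\in K$ and
admissible $\theta,s$.

For a state $P$ and a locus $i$, let $K_i(P)$ be the finite set of the
conditional laws of $x_i$ given $x'$, where $x'$ runs through the
backgrounds of positive frequency.  Its evolution is constrained as
follows.

\begin{lemma}
  \label{lem:cond}
  Let $W$ satisfy \eqref{eq:W} with $w_i=w$ and $s\ge s_0$, and assume
  \begin{equation}
    \label{eq:rall}
    \min\bigl\{R(J),R(J\cup\{i\})\bigr\}\ge
    r\,\bigl(R(J)+R(J\cup\{i\})\bigr)
    \qquad\text{for all } J\not\ni i .
  \end{equation}
  If $K_i(P)\subset\Delta$ and $\Wb(P)>0$, then
  $K_i(T(P))\subset\cB(K_i(P))$.
\end{lemma}

\begin{proof}
  Let $P'$ be the law of the background, and fix a background $z'$.
  In \eqref{eq:T} with $z=(a,z')$, collect the terms with given $x'$,
  $y'$ and $J=I\setminus\{i\}$, where $[x',y']_J=z'$ and
  $P'(x')P'(y')>0$.  Let $p$ and $q$ be the conditional laws given $x'$
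  and $y'$, and let $s=s(x',y')$.  These terms add up to
  \[
    U(x',y')\,P'(x')\,P'(y')\,
    \bigl(R(J\cup\{i\})\,p_a(w^sq)_a+R(J)\,q_a(w^sp)_a\bigr).
  \]
  By \eqref{eq:rall}, this is $B_{\theta,s}(p,q)_a$, with admissible
  $\theta$, times a nonnegative factor that does not depend on $a$.
  Summation and normalization give the claim.
\end{proof}

Since the two arguments of $B_{\theta,s}$ may differ, an ordinary
Lyapunov function of the one-locus model is not enough.  We need a
stronger notion.

\begin{definition}
  \label{def:lyap}
  Let $\mu\in[0,1)$.  A function $\Phi\colon\Delta\to[0,\infty)$ is a
  \emph{pair Lyapunov function at level $\mu$} if it has the following
  properties.
  \begin{enumerate}
  \item[(L1)] $\Phi(\pi)=0$, $\Phi$ is globally Lipschitz with respect
    to $d$, and each set $\{\Phi\le N\}$ is compact and convex.
  \item[(L2)] For each $N$, there is a $C$ with
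    $d(p,\pi)^2\le C\,\Phi(p)$ on $\{\Phi\le N\}$.
  \item[(L3)] For each $N$, there is a $\lambda\in(0,1)$ with
    \[
      \Phi\bigl(B_{\theta,s}(p,q)\bigr)\le
      \lambda\max\{\Phi(p),\Phi(q)\}
    \]
    for all admissible $\theta,s$ and all $p,q\in\{\Phi\le N\}$ with
    $\wb(p),\wb(q)\ge\mu$.
  \end{enumerate}
\end{definition}

Checking a convexity inequality on each single pair of parents, so as
to obtain compact convex invariant sets for a quadratic recombination
map, is a technique also used for unequal crossover in
\cite[Sec.~3]{ReBa}.

\section{Loci with two alleles}
\label{sec:two}

With two alleles, the convex sets are intervals, and the task is to
match their endpoints correctly.  The conditional laws then amount to
ratios of gamete frequencies, whose use is classical in two-locus
theory.  We claim no novelty for two diallelic multiplicative loci, the
case treated by Moran \cite{Mor}.

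\begin{proposition}
  \label{prop:two}
  Let $w$ be a multiple of \eqref{eq:ab}, let
  $L=\alpha\beta/(\alpha+\beta)$, and assume $r>L/2$.  Then there is a
  pair Lyapunov function at level $0$.
\end{proposition}

\begin{proof}
  We identify a probability vector with its first component, so that
  $\Delta=(0,1)$ and $\pi=\beta/(\alpha+\beta)$.  Put $V(p)=p(1-p)$ and
  \[
    g(p)=\frac{p-\pi}{V(p)}=\frac{1-\pi}{1-p}-\frac{\pi}{p},
    \qquad \Phi=\log\bigl(1+\tfrac12|g|\bigr).
  \]
  The function $g$ maps $(0,1)$ onto $\mathbb R$, with $g'\ge1$ and
  $g(\pi)=0$.  One of the numbers $\pi/q$ and $(1-\pi)/(1-q)$ is at
  most $1$, so their sum is at most $2+|g(q)|$.  Hence
  \[
    |g(p)-g(q)|\le\bigl(e^{d(p,q)}-1\bigr)\bigl(2+|g(q)|\bigr),
  \]
  which gives $\Phi(p)\le\Phi(q)+d(p,q)$.  Properties (L1) and (L2)
  follow.

  For (L3), note that $w$ is $(1-L)^{-1}$ times the matrix
  \eqref{eq:ab}.  So $w^s$ is a multiple of \eqref{eq:ab} with
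  $\alpha,\beta$ replaced by $\tilde s\alpha,\tilde s\beta$, where
  $\tilde s=s/(1-L+sL)\in[s_0,1]$.  Writing $B=B_{\theta,s}$, we have
  \begin{equation}
    \label{eq:Btwo}
    B(p,q)=\frac{\theta p+\tb q-\tilde s\alpha\,pq}{\omega(p,q)},
    \qquad
    \omega(p,q)=1-\tilde s\alpha\,pq-\tilde s\beta\,(1-p)(1-q)\in(0,1].
  \end{equation}
  Expansion yields
  \begin{align}
    \label{eq:step}
    \omega(p,q)\,\bigl(B(p,q)-p\bigr)
    &=\tb\,(q-p)-\tilde s(\alpha+\beta)\,V(p)\,(q-\pi),\\
    \label{eq:diag}
    \omega(p,p)\,\bigl(B(p,p)-\pi\bigr)
    &=\bigl(1-\tilde s\alpha\,p-\tilde s\beta\,(1-p)\bigr)(p-\pi).
  \end{align}

  Fix $\rho_0>0$, let $0<\rho\le\rho_0$, and write
  $\{|g|\le\rho\}=[p_-,p_+]$ and $V_\pm=V(p_\pm)$.  Then
  $\pi-p_-=\rho V_-$ and $p_+-\pi=\rho V_+$, and the $V_\pm$ have a
  positive lower bound that depends on $\rho_0$ and $\pi$ only.  From
  these relations,
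  \[
    \frac{\pi}{p_-}+\frac{\pi}{p_+}
    =\frac{1-\pi}{1-p_-}+\frac{1-\pi}{1-p_+}
    =2+\rho\,(p_+-p_-)\ge2 .
  \]
  As $1/V(p)=1/p+1/(1-p)$, we get $1/V_-+1/V_+\ge2/V(\pi)$.  Together
  with $(\alpha+\beta)V(\pi)=L$, this means
  \[
    (\alpha+\beta)\,\rho\,V_-V_+\le\tfrac12L\,\rho\,(V_-+V_+)
    =\tfrac12L\,(p_+-p_-).
  \]
  By \eqref{eq:step}, both $B(p_-,p_+)-p_-$ and $p_+-B(p_+,p_-)$ are
  therefore at least $(r-L/2)(p_+-p_-)$.  Replacing $\theta$ by $\tb$
  gives the same bound for $B(p_+,p_-)-p_-$ and $p_+-B(p_-,p_+)$.
  Moreover, \eqref{eq:step} and \eqref{eq:diag} imply
  \[
    p_-+s_0(\alpha+\beta)V_-^2\rho\le B(p_-,p_-)\le\pi\le
    B(p_+,p_+)\le p_+-s_0(\alpha+\beta)V_+^2\rho .
  \]
  So the values of $B$ at the four corners of $[p_-,p_+]^2$ lie in
  $[p_-+c\rho,\,p_+-c\rho]$, with $c\in(0,1)$ independent of $\rho$,
  $\theta$ and $s$.

  The numerator and the denominator in \eqref{eq:Btwo} are affine in
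  each variable, and the denominator is positive.  Thus every value of
  $B$ on the square is a convex combination of its corner values.
  Since $g'\ge1$, we obtain $|g(B(p,q))|\le(1-c)\rho$ on the square.
  Finally, the ratio $\log(1+(1-c)\rho/2)/\log(1+\rho/2)$ is continuous
  and less than $1$ on $(0,\rho_0]$, and tends to $1-c$ as $\rho\to0$.
  Taking $\rho=\max\{|g(p)|,|g(q)|\}$ proves (L3), the case $p=q=\pi$
  being trivial.
\end{proof}

\section{Loci with many alleles}
\label{sec:many}

For more than two alleles, we replace the order of the interval by a
Euclidean structure.  The aim of this section is

\begin{proposition}
  \label{prop:many}
  Assume $r>\sigma/(4-\sigma)$.  Then
  \begin{equation}
    \label{eq:fund}
    \wb\bigl(B_{\theta,s}(p,q)\bigr)\ge\min\{\wb(p),\wb(q)\}
  \end{equation}
  for all $p,q\in\Delta$ and all admissible $\theta,s$.  Moreover,
  there is a pair Lyapunov function at every level $\mu\in(0,1)$.
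\end{proposition}

For $p=q$ and $s=1$, inequality \eqref{eq:fund} is the familiar
increase of the mean fitness at one locus.  It does not keep allele
frequencies away from zero, for which we will need an entropy term as
well.

The symmetric matrix $G$ with entries $1-w(a,b)$ annihilates $\pi$ and
is positive definite on the vectors with sum zero.  It is therefore
positive semidefinite, hence the Gram matrix of some Euclidean vectors
$e_a$.  Thus
\begin{equation}
  \label{eq:gram}
  w(a,b)=1-e_a\cdot e_b,\qquad \sum_a\pi_ae_a=0,\qquad |e_a|\le1,
\end{equation}
where the last bound expresses $w(a,a)\ge0$.  For $p\in\Delta$, let
\[
  m(p)=\sum_ap_ae_a,\qquad
  \Gamma_p=\sum_ap_a\,e_ae_a^\top-m(p)\,m(p)^\top
\]
be the mean and the covariance matrix of these vectors.  Then
$p^\top w\,q=1-m(p)\cdot m(q)$, and in particular
$\wb(p)=1-|m(p)|^2>0$.  Since $|m(p)|^2=(p-\pi)^\top G\,(p-\pi)$, the
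quantities $|m(p)|$ and $|p-\pi|$ are bounded by constant multiples of
each other.

For the rest of the section, given $p,q\in\Delta$ and an admissible
$\theta$, we write
\[
  u=m(p),\qquad v=m(q),\qquad \omega=1-u\cdot v,\qquad
  m'=m\bigl(B_{\theta,1}(p,q)\bigr).
\]
We have
\begin{equation}
  \label{eq:omega}
  2\omega=\wb(p)+\wb(q)+|u-v|^2 .
\end{equation}
Also, $\sum_ap_a(1-e_a\cdot v)\,e_a=\omega u-\Gamma_pv$, so that
\eqref{eq:B} gives
\begin{equation}
  \label{eq:mprime}
  m'=\theta u+\tb v-\theta Ev-\tb Fu,
  \qquad E=\Gamma_p/\omega,\quad F=\Gamma_q/\omega .
\end{equation}
The proof of Proposition~\ref{prop:many} rests on three lemmas.  The
first bounds the operator norm of the covariance matrix.

\begin{lemma}
  \label{lem:cov}
  With $\kappa=\sigma/(2-\sigma)\in(0,1]$, one has
  $\|\Gamma_p\|\le\kappa\,\wb(p)$ for all $p\in\Delta$.
\end{lemma}

\begin{proof}
  Let $M=\max w$.  Then
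  $|e_a-e_b|^2=2w(a,b)-w(a,a)-w(b,b)\le2\sigma M$.  A random variable
  with values in an interval of length $l$ has variance at most
  $l^2/4$, so $\|\Gamma_p\|\le\sigma M/2$.  This implies
  $(1-\kappa)\|\Gamma_p\|\le\kappa(1-\sigma)M$.  On the other hand,
  \[
    \wb(p)=\sum_ap_a\,w(a,a)+\tr\Gamma_p\ge(1-\sigma)M+\|\Gamma_p\| .
  \]
  Multiplication by $\kappa$ gives the claim.
\end{proof}

The second lemma contains the main estimate.  The point is to group the
term $Fu$ in \eqref{eq:mprime} with $u$, although it describes
selection in the other pool, and likewise $Ev$ with $v$.  For
$\theta=\frac12$, this gives $m'=\frac12(u-Fu)+\frac12(v-Ev)$.  By
Lemma~\ref{lem:cov} and \eqref{eq:omega}, the spectra of $E$ and $F$
lie in $[0,2]$, whence $|m'|\le\frac12(|u|+|v|)$.  For general
$\theta$, two cases have to be distinguished.

\begin{lemma}
  \label{lem:mean}
  Assume $r>\sigma/(4-\sigma)$.  There is a $c=c(r,\sigma)>0$ such
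  that, for all $p,q\in\Delta$ and all admissible $\theta$, at least
  one of the following inequalities holds:
  \begin{align}
    \label{eq:alt1}
    |m'|^2&\le\theta|u|^2+\tb|v|^2-c\,|u-v|^2,\\
    \label{eq:alt2}
    |m'|^2&\le\max\{|u|^2,|v|^2\}-c\,\omega .
  \end{align}
\end{lemma}

\begin{proof}
  The assumption is equivalent to $\kappa(1-r)<2r$.  Put
  $\eta=1-\kappa(1-r)/(2r)\in(0,1)$, so that
  \begin{equation}
    \label{eq:eta}
    \kappa\,\theta/\tb\le2-2\eta,\qquad \kappa\,\tb/\theta\le2-2\eta .
  \end{equation}
  We show that $c=r\eta^2/6$ will do.  Exchanging $(p,\theta)$ and
  $(q,\tb)$ if necessary, we may assume $|u|\le|v|$.  Then
  $\wb(q)\le\omega$, so $\|F\|\le\kappa$ by Lemma~\ref{lem:cov}.  Note
  also that $\wb(p)=\omega+u\cdot v-|u|^2$.

  \smallskip
  \emph{Case 1: $u\cdot v-|u|^2\le\eta\omega/2$.}  Here
  $\|E\|\le\kappa(1+\eta/2)$.  By \eqref{eq:eta}, the symmetric
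  matrices $(\tb/\theta)F$ and $(\theta/\tb)E$ have their spectra in
  $[0,2-\eta]$.  For $\nu$ in this interval,
  $(1-\nu)^2\le1-\eta\nu\le1-\eta\nu^2/2$.  Hence the vectors
  \[
    \tilde u=u-(\tb/\theta)Fu,\qquad \tilde v=v-(\theta/\tb)Ev
  \]
  satisfy $|\tilde u|^2\le|u|^2-\frac\eta2|u-\tilde u|^2$ and
  $|\tilde v|^2\le|v|^2-\frac\eta2|v-\tilde v|^2$.  Now
  $m'=\theta\tilde u+\tb\tilde v$, with $\theta,\tb\ge r$ and
  $\theta\tb\ge r/2$.  Therefore
  \begin{align*}
    |m'|^2&=\theta|\tilde u|^2+\tb|\tilde v|^2
      -\theta\tb\,|\tilde u-\tilde v|^2\\
    &\le\theta|u|^2+\tb|v|^2-\frac{r\eta}{2}
      \bigl(|u-\tilde u|^2+|\tilde u-\tilde v|^2+|\tilde v-v|^2\bigr)\\
    &\le\theta|u|^2+\tb|v|^2-\frac{r\eta}{6}\,|u-v|^2,
  \end{align*}
  which implies \eqref{eq:alt1}.

  \smallskip
  \emph{Case 2: $u\cdot v-|u|^2>\eta\omega/2$.}  Now $u$ lies inside
  the ball with diameter $[0,v]$.  More precisely,
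  $|u-v/2|^2<|v|^2/4-\eta\omega/2$, so $\delta=|v|/2-|u-v/2|$ is
  positive and
  \begin{equation}
    \label{eq:delta}
    \delta\,|v|\ge\delta\,\bigl(|v|/2+|u-v/2|\bigr)>\eta\omega/2 .
  \end{equation}
  Put $h=\kappa\wb(p)/(2\omega)$ and $\ell=\kappa-h$.  By the case
  assumption and \eqref{eq:omega}, we have $\kappa/2<h\le\kappa$.
  Lemma~\ref{lem:cov} and \eqref{eq:omega} give $\|E\|\le2h$ and
  $\|F\|\le2\ell$.  As both matrices are positive semidefinite,
  \[
    |Ev-hv|\le h|v|,\qquad |Fu-\ell u|\le\ell|u|\le\ell|v| .
  \]
  Let $\chi=\theta-\tb\ell$.  From $\ell<\kappa/2$ and \eqref{eq:eta},
  we get $\chi\ge\theta\eta\ge r\eta$.  Equation \eqref{eq:mprime} can
  be rewritten as
  \[
    m'=\chi\,(u-v/2)+(\chi/2+\tb-\theta h)\,v
      -\theta\,(Ev-hv)-\tb\,(Fu-\ell u).
  \]
  Thus $|m'|\le Z|v|-\chi\delta$, where
  \[
    Z=\chi/2+|\chi/2+\tb-\theta h|+\theta h+\tb\ell
     =\max\bigl\{1,\;2\theta h-\tb+\tb(\kappa-h)\bigr\}.
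  \]
  The second entry of the maximum is affine in $h$.  At $h=0$, it
  equals $\tb(\kappa-1)\le0$.  At $h=\kappa$, it equals
  $2\theta\kappa-\tb$, which is at most $1$ because
  $\theta\kappa\le\theta$ and $\theta\kappa\le2\tb$.  So $Z=1$, and
  \eqref{eq:delta} yields
  \[
    |m'|^2\le|v|\,|m'|\le|v|^2-\chi\delta|v|\le|v|^2-r\eta^2\omega/2 .
  \]
  This implies \eqref{eq:alt2}.
\end{proof}

The third lemma concerns the relative entropy
$D(p)=\sum_a\pi_a\log(\pi_a/p_a)$, whose use for the one-locus
selection equation is classical, compare \cite{LoAk}.  It bounds any
increase of $D$ in a cross in terms of $|u-v|^2$.

\begin{lemma}
  \label{lem:ent}
  If $\wb(p),\wb(q)\ge\mu>0$ and $\theta$ is admissible, then
  \[
    D\bigl(B_{\theta,1}(p,q)\bigr)\le\theta D(p)+\tb D(q)
    +\frac{|u-v|^2}{\mu^2}-\frac r4\bigl(|u|^2+|v|^2\bigr).
  \]
\end{lemma}

\begin{proof}
  We have $B_{\theta,1}(p,q)=\theta\hat p+\tb\hat q$, with the
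  probability vectors $\hat p_a=p_a(1-e_a\cdot v)/\omega$ and
  $\hat q_a=q_a(1-e_a\cdot u)/\omega$.  By \eqref{eq:gram}, the
  variable $e_a\cdot v$ takes values in $[-|v|,|v|]$ and has mean zero
  under $\pi$.  The concave function $\nu\mapsto\log(1-\nu)$ lies above
  its chord on this interval, so
  \[
    \sum_a\pi_a\log(1-e_a\cdot v)\ge\tfrac12\log(1-|v|^2).
  \]
  Consequently,
  \begin{align*}
    D(\hat p)-D(p)
    &\le\log\frac{\omega}{1-|v|^2}+\frac12\log(1-|v|^2)
     \le\frac{v\cdot(v-u)}{1-|v|^2}-\frac{|v|^2}{2}\\
    &\le\frac{|v|\,|u-v|}{\mu}-\frac{|v|^2}{2}
     \le\frac{|u-v|^2}{\mu^2}-\frac{|v|^2}{4}.
  \end{align*}
  The same bound, with $u$ and $v$ exchanged, holds for
  $D(\hat q)-D(q)$.  The claim follows from the convexity of $D$ and
  $\theta,\tb\ge r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
  By \eqref{eq:B},
  \begin{equation}
    \label{eq:mix}
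    B_{\theta,s}(p,q)=(1-\gamma)(\theta p+\tb q)
      +\gamma\,B_{\theta,1}(p,q),
    \qquad \gamma=\frac{s\omega}{1-s+s\omega}\in(0,1].
  \end{equation}
  Either alternative of Lemma~\ref{lem:mean} gives
  $|m'|\le\max\{|u|,|v|\}$.  Since $\wb=1-|m|^2$ is concave,
  \eqref{eq:fund} follows.

  Now fix $\mu\in(0,1)$.  With $c$ from Lemma~\ref{lem:mean}, choose
  $k$ so large that $kc\ge\mu^{-2}$ and
  $r\exp(kc\mu)\ge1+4\mu^{-2}$.  Define
  \begin{equation}
    \label{eq:Phi}
    \Phi(p)=D(p)+\exp\bigl(k\,|m(p)|^2\bigr)-1 .
  \end{equation}
  This function is nonnegative and convex, vanishes at $\pi$, and tends
  to infinity at the boundary of $\Delta$.  It is Lipschitz with
  respect to $d$, because $|D(p)-D(q)|\le d(p,q)$, $|m|\le1$, and
  $|m(p)-m(q)|\le\sum_a|p_a-q_a|\le2\,d(p,q)$.  This proves (L1).  On
  $\{\Phi\le N\}$, all $p_a$ are bounded below.  Since
  $D(p)\le\sum_a(p_a-\pi_a)^2/p_a$, there is a $C_N$ such that
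  \begin{equation}
    \label{eq:equiv}
    k\,|m(p)|^2\le\Phi(p)\le C_N|m(p)|^2,\qquad
    d(p,\pi)^2\le C_N|m(p)|^2
  \end{equation}
  on this set.  This proves (L2).

  For (L3), let $\wb(p),\wb(q)\ge\mu$, so that $\mu\le\omega\le2$ by
  \eqref{eq:omega} and $|u|,|v|\le1$.  We claim that
  \begin{equation}
    \label{eq:gain}
    \theta\exp(k|u|^2)+\tb\exp(k|v|^2)-\exp(k|m'|^2)
    \ge\frac{|u-v|^2}{\mu^2}.
  \end{equation}
  If \eqref{eq:alt1} holds, the left-hand side is at least
  $kc\,|u-v|^2$, since the exponential function is convex and has slope
  at least $1$ on $[0,\infty)$.  If \eqref{eq:alt2} holds, it is at
  least
  \[
    \exp(k|m'|^2)\,\bigl(r\exp(kc\mu)-1\bigr)\ge4\mu^{-2},
  \]
  which suffices because $|u-v|\le2$.

  Combining \eqref{eq:gain} with Lemma~\ref{lem:ent}, we obtain
  \[
    \Phi\bigl(B_{\theta,1}(p,q)\bigr)\le\theta\Phi(p)+\tb\Phi(q)
      -\frac r4\bigl(|u|^2+|v|^2\bigr).
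  \]
  In \eqref{eq:mix}, we have $\gamma\ge s_0\mu/2$.  The convexity of
  $\Phi$ and \eqref{eq:equiv} therefore give, for
  $p,q\in\{\Phi\le N\}$,
  \[
    \Phi\bigl(B_{\theta,s}(p,q)\bigr)\le
    \Bigl(1-\frac{r s_0\mu}{8\,C_N}\Bigr)\max\{\Phi(p),\Phi(q)\}.
    \qedhere
  \]
\end{proof}

\section{Global convergence}
\label{sec:conv}

We will remove the loci one at a time.  Each removal leaves a small
error in the recursion for the remaining ones, so the one-locus
statement has to tolerate such errors.

\begin{proposition}
  \label{prop:sets}
  Let $r>r_*(w)$, $A>0$ and $\tau\in(0,1)$.  Let
  $K^0,K^1,\dots$ be nonempty finite subsets of $\Delta$.  Assume that
  $d(p,\pi)\le A$ on $K^0$, and that for every $p\in K^{t+1}$ there is
  a $\tilde p\in\cB(K^t)$ with $d(p,\tilde p)\le A\tau^t$.  Then
  \[
    \max_{p\in K^t}d(p,\pi)\le C\lambda^t\qquad\text{for all }t\ge0,
  \]
  where $C$ and $\lambda\in(0,1)$ depend only on $w$, $r$, $s_0$, $A$
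  and $\tau$.
\end{proposition}

\begin{proof}
  Put $A'=A+A/(1-\tau)$.  For two alleles, let $\mu=0$ and take $\Phi$
  from Proposition~\ref{prop:two}.  Otherwise, let $\mu=\exp(-2A')$ and
  take $\Phi$ at level $\mu$ from Proposition~\ref{prop:many}.

  We first check that $\wb\ge\mu$ on every $K^t$, which needs proof
  only in the second case.  By \eqref{eq:fund} and concavity,
  $\wb\ge\min_{K^t}\wb$ on $\cB(K^t)$.  Since $w$ has nonnegative
  entries, $\wb(p)\ge\exp(-2d(p,q))\,\wb(q)$ for all $p,q\in\Delta$.
  With $\wb(\pi)=1$, the bound follows by induction.

  Let $\varphi_t=\max_{K^t}\Phi$, and let $H$ be a Lipschitz constant
  of $\Phi$.  By (L3) and the convexity of the sublevel sets,
  $\Phi\le\varphi_t$ on $\cB(K^t)$.  Hence
  $\varphi_{t+1}\le\varphi_t+HA\tau^t$, and $\varphi_t\le N:=HA'$ for
  all $t$.  Applying (L3) again, now with this fixed $N$, we find a
  $\lambda_0\in(0,1)$ with
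  \[
    \varphi_{t+1}\le\lambda_0\,\varphi_t+HA\tau^t
    \qquad\text{for all }t\ge0 .
  \]
  So $\varphi_t$ decays exponentially, and (L2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We begin by showing that $T$ maps interior states to interior states.
  Let $z\in X$, and start from any zygote with positive viability.  By
  \eqref{eq:W}, its viability stays positive if its pair of alleles at
  locus $i$ is replaced by $(z_i,b)$ with $w_i(z_i,b)>0$.  Such an
  allele $b$ exists by Definition~\ref{def:matrix}.  Doing this at each
  locus in turn, we find a $y$ with $W(z,y)>0$.  Again by \eqref{eq:W},
  exchanging the two alleles at a locus does not change $W$.  For any
  $I$ with $R(I)>0$, the zygote $([z,y]_I,[y,z]_I)$ thus contributes a
  positive term to \eqref{eq:T}.

  Let $s_0>0$ be the smallest value of the functions $s$ in
  \eqref{eq:W}, over all loci.  For $1\le i\le n+1$, let $P_t^{(i)}$ be
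  the marginal of $P_t$ on the loci $i,\dots,n$, which is trivial for
  $i=n+1$, and put
  \[
    Q_t^{(i)}=\pi_1\otimes\dots\otimes\pi_{i-1}\otimes P_t^{(i)},
    \qquad \delta_t^{(i)}=d\bigl(P_t,Q_t^{(i)}\bigr).
  \]
  Then $\delta_t^{(1)}=0$ and $\delta_t^{(n+1)}=d(P_t,\Pi)$.  We show
  by induction on $i$ that $\delta_t^{(i)}$ decays exponentially in
  $t$, uniformly over all $P_0$ with $\min P_0\ge\eps$.

  Assume this for some $i\le n$.  Let $W^{(i)}$ be the viability on the
  loci $i,\dots,n$ that results from averaging $W$ over the first $i-1$
  loci of both gametes, independently and with weights
  $\pi_1\otimes\dots\otimes\pi_{i-1}$.  The matrices $U\,w_i^s$ with
  $U\ge0$ and $s\in[s_0,1]$ form a convex cone.  So $W^{(i)}$ again has
  the form \eqref{eq:W} at locus $i$, with $s\ge s_0$.  Let $T^{(i)}$
  be the map \eqref{eq:T} for the loci $i,\dots,n$, with viability
  $W^{(i)}$ and recombination distribution $R_i$.  By \eqref{eq:ri},
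  Lemma~\ref{lem:cond} applies to $T^{(i)}$ at locus $i$ with $r=r_i$.
  We have $r_i>r_*(w_i)$, also for $i=n$, since $r_n=\frac12$.

  Sum the right-hand side of \eqref{eq:T} over $z_1,\dots,z_{i-1}$.
  For $P=P_t$, the result is a multiple of $P_{t+1}^{(i)}$.  For
  $P=Q_t^{(i)}$, it is a multiple of $T^{(i)}(P_t^{(i)})$.
  Corresponding terms of these two sums differ by a factor between
  $\exp(-2\delta_t^{(i)})$ and $\exp(2\delta_t^{(i)})$.  Hence both
  results are strictly positive.  Their conditional laws at locus $i$,
  given the same alleles at the loci $i+1,\dots,n$, are at distance at
  most $4\delta_t^{(i)}$ from each other.

  Put $K^t=K_i(P_t^{(i)})$.  By Lemma~\ref{lem:cond}, every element of
  $K^{t+1}$ is thus within distance $4\delta_t^{(i)}$ of an element of
  $\cB(K^t)$.  The elements of $K^0$ have all their entries in
  $[\eps,1]$.  Proposition~\ref{prop:sets} now shows that
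  $\max_{p\in K^t}d(p,\pi_i)$ decays exponentially, uniformly in $P_0$.
  This maximum equals $d(Q_t^{(i)},Q_t^{(i+1)})$, so the triangle
  inequality completes the induction.

  By continuity of $T$, the limit $\Pi$ is a fixed point.  Continuity
  and the uniform convergence on a neighbourhood of $\Pi$ also imply
  its stability.

  Finally, let $W>0$, and let all alleles be present in $P_0$.  From
  \eqref{eq:ri}, we get $R(I)\ge r_1\cdots r_n>0$ for every $I$.  By
  induction on $t$, every combination of alleles at $2^t$ or fewer loci
  then occurs in some gamete of generation $t$.  So $P_t$ is an
  interior state as soon as $2^t\ge n$.
\end{proof}

For loosely linked loci in the class of Karlin and Liberman, the local
and the global problem therefore have the same answer.

\begin{corollary}
  \label{cor:KL}
  Let $W$ be of the form \eqref{eq:KL}.  Assume that each $w_i$ is
  symmetric with positive entries and satisfies
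  $w_i\pi_i=(1,\dots,1)^\top$ for a strictly positive probability
  vector $\pi_i$.  If all $r_i>\frac13$, the following are equivalent.
  \begin{enumerate}
  \item[(a)] The state $\Pi=\pi_1\otimes\dots\otimes\pi_n$ is locally
    asymptotically stable.
  \item[(b)] Every $w_i$ is overdominant.
  \item[(c)] The state $\Pi$ attracts every state in which all alleles
    are present.
  \end{enumerate}
\end{corollary}

\begin{proof}
  By Theorem~\ref{thm:main}, (b) implies (a) and (c).  For the
  converse, consider the product states with an arbitrary factor $p$ at
  locus $i$ and the factors $\pi_j$ elsewhere.  Insertion into
  \eqref{eq:T} shows that they form an invariant set.  On it, $p$
  follows the one-locus dynamics with matrix $w_i^s$, where
  $s=\sum_{S\ni i}c_S/\sum_Sc_S>0$.  Under (a) or (c), every
  $p\ne\pi_i$ close to $\pi_i$ converges to $\pi_i$.  At one locus, the
  mean fitness increases strictly unless the state is a fixed point
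  \cite{Bur,Lyu}.  Hence
  $s\,(p-\pi_i)^\top w_i\,(p-\pi_i)=p^\top w_i^s\,p-1<0$, which is (b).
\end{proof}

If one locus is loosely linked to all others jointly, nothing needs to
be assumed about selection on the rest of the genome.

\begin{theorem}
  \label{thm:one}
  Let $W$ satisfy \eqref{eq:W} at one locus $i$, with overdominant
  $w_i$ and $s\ge s_0$, and let \eqref{eq:rall} hold with
  $r>r_*(w_i)$.  Consider a trajectory with $\Wb(P_t)>0$ for all $t$,
  and assume that all entries of all elements of $K_i(P_0)$ are at
  least $\eps>0$.  Then
  \[
    \max_{p\in K_i(P_t)}d(p,\pi_i)\le C\lambda^t
    \qquad\text{for all }t\ge0,
  \]
  where $C$ and $\lambda\in(0,1)$ depend only on $w_i$, $r$, $s_0$ and
  $\eps$.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:cond} and induction, the sets $K^t=K_i(P_t)$ lie in
  $\Delta$ and satisfy $K^{t+1}\subset\cB(K^t)$.  Apply
  Proposition~\ref{prop:sets}.
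\end{proof}

Such a locus reaches its equilibrium and becomes independent of the
background even if the background does not converge.  As the constants
do not involve $n$, we can also answer our third question.

\begin{corollary}
  \label{cor:log}
  Let recombination be free, and let $W$ be multiplicative, with
  factors from a fixed finite family of overdominant matrices.  Let
  $P_0$ be an interior state in which each allele has conditional
  frequency at least $\eps$ on each background.  Then
  $d(P_t,\Pi)\le Cn\lambda^t$, where $C$ and $\lambda\in(0,1)$ depend
  only on the family and on $\eps$.
\end{corollary}

\begin{proof}
  Theorem~\ref{thm:one} applies at every locus, with $r=\frac12$,
  $s_0=1$, and common constants $C'$ and $\lambda$.  So the function
  $\log(P_t/\Pi)$ changes by at most $2C'\lambda^t$ when one allele of
  its argument is changed.  Its maximum is nonnegative, its minimum is
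  nonpositive, and any two gametes differ in at most $n$ alleles.
\end{proof}

\section{Tighter linkage}
\label{sec:tight}

The linearization at $\Pi$, which goes back to \cite{BoFe,Rou,KaLi1},
shows that the diallelic threshold is exact.  It also shows that, under
interference, pairwise recombination fractions cannot replace the
numbers $r_i$.

\begin{proposition}
  \label{prop:sharp}
  \leavevmode
  \begin{enumerate}
  \item[(a)] Let $w_1$ be an overdominant $2\times2$ matrix, and let
    $0\le r<r_*(w_1)$.  Then there is an overdominant $2\times2$ matrix
    $w_2$ with positive entries such that $\Pi$ is unstable in the
    multiplicative two-locus model with recombination fraction $r$.  In
    particular, the constant $\frac14$ in Theorem~\ref{thm:main} cannot
    be lowered.
  \item[(b)] There is a multiplicative model with four overdominant
    diallelic loci, any three of which recombine freely, in which $\Pi$
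    is unstable.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Consider multiplicative diallelic loci with parameters
  $\alpha_i,\beta_i$, and put
  $L_i=\alpha_i\beta_i/(\alpha_i+\beta_i)$.  The operator
  $(M_if)(a)=\sum_bw_i(a,b)\,\pi_i(b)f(b)$ fixes the constants, is
  self-adjoint with respect to $\pi_i$, and has trace
  $(1-2L_i)/(1-L_i)$.  A function $f_i\ne0$ with $\pi_i$-mean zero thus
  satisfies $M_if_i=-\nu_if_i$, where $\nu_i=L_i/(1-L_i)$.

  For $P=f\,\Pi$, the right-hand side of \eqref{eq:T} equals
  $\Pi\sum_IR(I)\,(M_If)(M_{I^c}f)$, where $M_I=\prod_{i\in I}M_i$.
  Perturb $f=1$ in the direction $f_1\otimes\dots\otimes f_n$.  This
  function has $\Pi$-mean zero, so the mean fitness does not change to
  first order.  The derivative of $T$ at $\Pi$ therefore has the
  eigenvalue
  \[
    \Lambda=2\sum_IR(I)\prod_{i\in I}(-\nu_i).
  \]
  For two loci,
  \[
    \Lambda=(1-r)(1+\nu_1\nu_2)-r(\nu_1+\nu_2)
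           =1+(1+\nu_1)(1+\nu_2)(L_1L_2-r).
  \]
  As $\alpha_2=\beta_2\uparrow1$, we have $L_2\to\frac12$, so that
  eventually $\Lambda>1$ if $r<L_1/2=r_*(w_1)$.  This proves (a).

  For (b), let $R$ be uniform on the subsets of $\{1,2,3,4\}$ of even
  size.  Its restriction to any three loci is uniform.  With four
  identical loci, $\Lambda=(1+6\nu^2+\nu^4)/4$, which tends to $2$ as
  $\alpha=\beta\uparrow1$.
\end{proof}

\section{Concluding remarks}
\label{sec:rem}

For loosely linked overdominant loci, the central equilibrium attracts
all interior states.  There is thus no second interior equilibrium and
no interior cycle, and no allele is lost.  In particular, the
simultaneous stability of linkage equilibrium and disequilibrium found
in \cite{KaFe} cannot occur in this range, however many loci or alleles
are added and however strong selection is.  For unlinked multiplicative
loci, Corollary~\ref{cor:log} gives a small relative error in all of
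the exponentially many gamete frequencies after $O(\log n)$
generations.

Two questions are left open.  First, if any number of alleles is
allowed, the best universal threshold for the $r_i$ lies between
$\frac14$ and $\frac13$ by Theorem~\ref{thm:main} and
Proposition~\ref{prop:sharp}, but we have not determined it.  Second,
Theorem~\ref{thm:main} requires a stable polymorphism at every locus.
If some factors of a multiplicative viability are not overdominant,
Theorem~\ref{thm:one} still describes the unlinked overdominant loci,
but it says nothing about the dynamics of the others.

\end{document}
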